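\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\FPT}{\textrm{FPT}}
\newcommand{\Wone}{\textrm{W[1]}}
\newcommand{\NP}{\textrm{NP}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\EDL}{\textsc{Editing to Degree Lists}}

\begin{document}

\title{Editing to a Graph with Degree Lists:\\ Only the First Gap Matters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \EDL, each vertex of a graph has a list of permitted degrees, each edge deletion and each edge addition has a cost, and we look for a cheapest way to obey all the lists with at most $k$ operations. The problem is \Wone-hard when parameterized by $k$. We show that the hardness comes only from gaps that start at the current degree of a vertex. If no vertex that already obeys its list has such a gap of length two or more, then the problem can be solved in time $2^{O(k^2\log k)}\cdot\poly(n)$, however large the degrees and the other gaps are. A matching lower bound gives a complete \FPT/\Wone\ dichotomy, over all families of lists, for general factors with at most $k$ edges. We also determine, for every set $B$, the parameterized complexity of finding exactly $k$ edges such that all degrees are in $B$.
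\end{abstract}

\section{Introduction}
In a degree-constrained editing problem, a graph has to be changed by a few operations so that its vertices get acceptable degrees. The most general form of this requirement gives each vertex a list of permitted degrees. If only edge deletions are allowed, this is the \textsc{General Factor} problem of Lov\'asz~\cite{Lovasz72}.

The classical complexity of the problem depends on the \emph{gaps} of the lists, that is, the maximal runs of integers that are missing between two members. Cornu\'ejols~\cite{Cornuejols88} gave a polynomial algorithm for lists whose gaps all have length one, and longer gaps make the problem \NP-complete. Dudycz and Paluch~\cite{DudyczP17} showed that in the tractable case a factor with the minimum number of edges can also be found in polynomial time.

The parameterized study of such problems goes back to Moser and Thilikos~\cite{MoserT09} and Mathieson and Szeider~\cite{MathiesonS12}. The latter authors proved that editing to degree lists is \Wone-hard for the number $k$ of operations, and fixed-parameter tractable (\FPT) for $k+d$, where $d$ is the largest permitted degree. Their algorithm relies on first-order model checking. Golovach~\cite{Golovach15} obtained the running time $2^{O(kd^2+k\log k)}\cdot\poly(n)$ for lists of size one. He asked for a feasible algorithm for general lists and costs, and pointed out that solutions then need not decompose into alternating trails. Froese, Nichterlein and Niedermeier~\cite{FroeseNN16} studied kernels for $k+d$ and for $d$. For structural parameters, see~\cite{GutinKSSY12,MarxSS21}.

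These results do not say for which lists the parameter $k$ suffices by itself. The dichotomy of Marx~\cite{Marx05} for Boolean constraints of bounded arity does not answer this question, because a list constrains a vertex of arbitrary degree. The counting version has been classified: Aivasiliotis, G\"obel, Roth and Schmitt~\cite{AivasiliotisGRS24} proved that counting $k$-edge factors is $\#\Wone$-complete as soon as one list lies strictly between $\{0\}$ and $\mathbb{N}$. We show that the decision problem has a much larger tractable region, and we find its boundary. We consider the following problem.

\begin{center}
\fbox{\begin{minipage}{.95\textwidth}
\EDL\\
\begin{tabular}{r p{.76\textwidth}}
\textit{Instance:} & A graph $G$, an integer $k\geq 0$, a list $\delta(v)\subseteq\mathbb{N}$ for each $v\in V(G)$, and costs $c\colon\binom{V(G)}{2}\to\mathbb{N}\cup\{\infty\}$.\\
\textit{Parameter:} & $k$.\\
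\textit{Task:} & Find a set $S$ of at most $k$ pairs, of minimum finite cost, such that $d_{G\triangle S}(v)\in\delta(v)$ for all $v$, or report that none exists.
\end{tabular}
\end{minipage}}
\end{center}

A vertex $v$ is \emph{satisfied} if $d_G(v)\in\delta(v)$. It is \emph{stiff} if it is satisfied and $\delta(v)$ has a gap of length at least two immediately above or immediately below $d_G(v)$.

In Section~\ref{sec:fpt} we prove that the problem is \FPT\ when parameterized by $k$ and the number of stiff vertices. There is no restriction on the degrees, on the costs, or on any other gap. For example, the permitted changes of degree may be $\{0,2,5\}$, or the squares, or zero and the primes. The problem stays \NP-hard for such lists: a vertex with the list $\{0,2,5\}$ and two pendant neighbors with the list $\{1\}$ simulates the list $\{0,3\}$.

In Section~\ref{sec:lower} we show that every stiff list causes \Wone-hardness. This yields a parameterized counterpart of the theorem of Cornu\'ejols. If some list excludes $0$, then finding a general factor with at most $k$ edges is \FPT\ when the least positive member of every list containing $0$ is at most two, and it is \Wone-hard otherwise. We also classify the problem of finding exactly $k$ edges with all degrees in a fixed set $B$. Both lower bounds build on the known hardness of finding small regular subgraphs~\cite{AminiSS12,MathiesonS12}.

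The algorithm uses representative families~\cite{Monien85,FominLPS16} and color coding~\cite{AlonYZ95}. These tools handle the parts of a solution that can be replaced by alternating trails. The obstacle is the vertices whose degrees change by an odd number larger than one. They cannot be split among trails, and they may force one another through the gaps of other lists. The new ingredient is a parity argument, Lemma~\ref{lem:key}, which shows that some missing part of the solution can always be discovered by guessing a single vertex or edge.

\section{Basic definitions and preliminaries}\label{sec:defs}

\noindent{\bf Graphs.}
Graphs are finite, undirected and simple, and $\mathbb{N}$ contains $0$. We write $n=|V(G)|$, and $d_G(v)$ for the degree of $v$. For $S\subseteq\binom{V(G)}{2}$, the graph $G\triangle S$ arises by deleting the pairs of $S$ that are edges and adding the others. The unit vector of a vertex $v$ in $\mathbb{Z}^{V(G)}$ is $\chi_v$.

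\medskip
\noindent{\bf Parameterized Complexity.}
A problem with parameter $k$ is \FPT\ if it can be solved in time $f(k)\cdot N^{O(1)}$, where $N$ is the input size and $f$ is computable. A \Wone-hard problem is not \FPT\ unless $\FPT=\Wone$. Only the members of a list that are smaller than $n$ matter, and we assume that they are given explicitly.

\medskip
\noindent{\bf Solutions of \EDL.}
A pair is \emph{editable} if its cost is finite. Its \emph{sign} $\sigma(e)$ is $-1$ if $e\in E(G)$ and $+1$ otherwise. Let $L_v=\{x-d_G(v)\mid x\in\delta(v)\}$ be the set of permitted changes at $v$. A \emph{solution} is a set of at most $k$ editable pairs such that, for every $v$, the signs of its pairs containing $v$ sum to a member of $L_v$. Thus $v$ is satisfied if $0\in L_v$. A satisfied vertex is stiff if, for some $\sigma\in\{-1,1\}$, the set $L_v$ contains a number of sign $\sigma$ but contains neither $\sigma$ nor $2\sigma$.

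\medskip
\noindent{\bf Factors.}
Let $\mathcal{B}$ be a finite or infinite family of non-empty subsets of $\mathbb{N}$. An instance of \textsc{Small Factor}$(\mathcal{B})$ consists of a graph $G$, a list $B_v\in\mathcal{B}$ for each vertex, and a parameter $k$. The question is whether some spanning subgraph with at most $k$ edges gives every $v$ a degree in $B_v$. This is the case of \EDL\ in which only the edges are editable and $L_v=\{-x\mid x\in B_v,\ x\le d_G(v)\}$. We call a list $B$ \emph{stiff} if $0\in B$, $B\neq\{0\}$ and $1,2\notin B$. If $B_v$ is not stiff, then $v$ is not stiff.

For $B\subseteq\mathbb{N}$, the problem \textsc{Exact $B$-Factor} asks whether $G$ has a spanning subgraph with exactly $k$ edges and all degrees in $B$.

\section{\FPT-algorithm for Editing to Degree Lists}\label{sec:fpt}

\begin{theorem}\label{thm:fpt}
\EDL\ can be solved deterministically in time $2^{O(k^2\log k)}\cdot(s+1)^{2k}\cdot\poly(N)$ on instances of size $N$ with $s$ stiff vertices.
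\end{theorem}

A solution changes the degrees of at most $2k$ vertices. We branch over the at most $(s+1)^{2k}$ choices of the set of stiff vertices whose degrees change. For these vertices we remove $0$ from $L_v$, and for the other stiff vertices we set $L_v=\{0\}$. Hence we may assume that there are no stiff vertices.

We call the unsatisfied vertices \emph{terminals} and denote their set by $T$. If $|T|>2k$, there is no solution. We test the empty set separately. From now on $k\geq1$ and $|T|\le 2k$, and we put
$$q=9k^2+7k.$$

\subsection{Preliminaries}

Number the editable pairs $e_0,\ldots,e_{m-1}$, and give $e_i$ the \emph{weight} $w(e_i)=2^m c(e_i)+2^i$. Distinct sets of pairs have distinct weights, and a solution of minimum weight has minimum cost.

The \emph{elements} are the editable pairs and the vertices of $G$. We build solutions from two kinds of \emph{atoms}. Each atom has one element and a multiset of \emph{stubs}, which are vectors of the form $\pm\chi_v$.
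\begin{itemize}
\item An editable pair $e=uv$ is an atom. Its element is $e$, and its two stubs are $\sigma(e)\chi_u$ and $\sigma(e)\chi_v$.
\item A \emph{claim} $(v,j)$, where $j\in L_v$ and $0<|j|\le k$, is an atom. Its element is $v$, and it has $|j|$ stubs, each equal to $-\sgn(j)\chi_v$. It expresses that the degree of $v$ changes by $j$.
\end{itemize}
A \emph{fragment} $P$ is a set of atoms with distinct elements. Its \emph{length} is the number of its pairs, its \emph{weight} $w(P)$ is the total weight of these pairs, and its \emph{boundary} $\partial P$ is the sum of all its stubs. It \emph{avoids} a set $F$ of elements if none of its atoms has an element in $F$.

Solutions correspond bijectively to the fragments that have length at most $k$, have boundary $0$, and contain a claim of every terminal. Indeed, the claims of such a fragment record exactly the non-zero changes of degree made by its pairs. We identify a solution with its fragment.

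A fragment is \emph{small} if its length is at most $k$ and its claims have at most $2k$ stubs in total. A small fragment has at most $3k$ atoms and at most $4k$ stubs. Every solution is small.

Let $\mathcal{F}$ be a family of fragments. A subfamily $\mathcal{F}'$ \emph{represents} $\mathcal{F}$ if, whenever $P\in\mathcal{F}$ avoids a set $F$ of at most $q$ elements, some $P'\in\mathcal{F}'$ with $w(P')\le w(P)$ avoids $F$. This relation is transitive. The next two lemmas are standard; see~\cite{Monien85,FominLPS16}.

\begin{lemma}\label{lem:rep}
If all members of $\mathcal{F}$ have at most $3k$ atoms, then a representing subfamily with at most $\binom{q+3k}{3k}=2^{O(k\log k)}$ members can be found in time $2^{O(k^2\log k)}\cdot\poly(|\mathcal{F}|,N)$.
\end{lemma}

\begin{proof}
Scan $\mathcal{F}$ in order of non-decreasing weight. Keep $P$ if some set of at most $q$ elements is avoided by $P$ and by no fragment kept earlier. A search tree of depth $q$ and degree $3k$ decides this. The kept fragments represent $\mathcal{F}$.

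For the size bound we use the skew Bollob\'as inequality~\cite{Frankl82}: if $|A_t|\le a$, $|F_t|\le b$ and $A_t\cap F_t=\emptyset$ for $1\le t\le h$, and $A_t\cap F_{t'}\neq\emptyset$ for $t<t'$, then $h\le\binom{a+b}{a}$. We apply it to the element sets of the kept fragments and the sets that witness their being kept.
\end{proof}

A \emph{chain} is a non-empty fragment, ordered as $x_1,\ldots,x_r$, in which every atom has at most two stubs, together with a \emph{joint} for each $t<r$. This joint consists of a stub of $x_t$ and an opposite stub of $x_{t+1}$, and no stub is in two joints. The at most two stubs that are in no joint are the \emph{ends} of the chain, and they sum to its boundary. A chain is \emph{closed} if it has two opposite ends.

Two claims cannot be consecutive, because their vertices differ. So a chain of length $\ell\le k$ has at most $2\ell+1\le 3k$ atoms. A \emph{substitute} for a chain $P$ is a chain with the same multiset of ends, the same length, and weight at most $w(P)$.

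\begin{lemma}\label{lem:chains}
Let $\ell\le k$, and let $\beta$ be a multiset of at most two stubs. The chains of length $\ell$ with ends $\beta$ have a representing subfamily of size at most $\binom{q+3k}{3k}$ that can be found in time $2^{O(k^2\log k)}\cdot\poly(N)$. The same holds for the closed chains of length $\ell$.
\end{lemma}

\begin{proof}
Given $F$, we can find a lightest chain $P_F$ of the required kind that avoids $F$, if one exists, in time $2^{O(k)}\cdot\poly(N)$ by color coding~\cite{AlonYZ95}. We color the elements with $3k$ colors using a perfect hash family and grow a colorful chain atom by atom. The state consists of the colors used, the length, and the free stubs of the first and last atoms.

Build a search tree with the root $F=\emptyset$. If $|F|<q$ and $P_F$ exists, the children of $F$ are the sets $F\cup\{x\}$, where $x$ is an element of $P_F$. Suppose that a chain $P$ of the required kind avoids a set $F^*$ with $|F^*|\le q$. At a node $F\subseteq F^*$ we have $w(P_F)\le w(P)$, and either $P_F$ avoids $F^*$ or some child of $F$ is contained in $F^*$. Hence the $2^{O(k^2\log k)}$ chains $P_F$ form a representing subfamily. We prune it by Lemma~\ref{lem:rep}.
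\end{proof}

\subsection{The algorithm}

The algorithm computes sets of elements $R_0(\beta)\subseteq R_1(\beta)\subseteq\cdots$ for multisets $\beta$ of stubs. They contain the candidates for a part of the solution whose unmatched stubs are $\beta$.

A fragment $X$ \emph{supports} $\beta$ if the negatives of the stubs in $\beta$ form a submultiset of the stubs of $X$. In particular, every $X$ supports $\emptyset$. Let
$$\Gamma_i(X)=\bigcup\{R_i(\beta)\mid X\text{ supports }\beta\}.$$
We say that an atom is in $\Gamma_i(X)$ if its element is. An \emph{$i$-fragment} is a small fragment whose atoms can be ordered as $x_1,\ldots,x_r$ so that $x_t\in\Gamma_i(\{x_1,\ldots,x_{t-1}\})$ for all $t\geq2$. Note that $x_1$ is arbitrary. Let $I=3k\cdot 8^k$.

\medskip
\noindent{\bf Construction of $R_0$.}
The set $R_0(\beta)$ contains $T$. If $|\beta|\le2$, it also contains, for every $\ell\le k$, the elements of the family from Lemma~\ref{lem:chains} for the chains of length $\ell$ with ends $\beta$.

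\medskip
\noindent{\bf Construction of $R_{i+1}$ for $i<I$.}
List all subsets of all $i$-fragments, and group them by boundary and length. Compute a representing subfamily of each group by Lemma~\ref{lem:rep}. Let $Q_i(b)$ be the set of elements used by these subfamilies for the groups with boundary $b$. Set $R_{i+1}(\beta)=R_i(\beta)\cup Q_i(b)$, where $b$ is the sum of $\beta$. Only the non-empty sets $Q_i(b)$ are stored.

\medskip
\noindent{\bf Output.}
List all $I$-fragments, and return the lightest one that is a solution. If there is none, report that no solution exists.

\medskip
\noindent{\bf Running time.}
Each level adds at most $3k(k+1)\binom{q+3k}{3k}$ elements to a set $R_i(\beta)$. Since $I=2^{O(k)}$, all these sets have size $2^{O(k\log k)}$. A small fragment supports at most $2^{4k}$ multisets, and an element belongs to at most $2k$ atoms. So there are $\poly(N)$ choices for the first atom of an $i$-fragment, and $2^{O(k\log k)}$ choices for each of the at most $3k-1$ further atoms. All $i$-fragments and their subsets can therefore be listed in time $2^{O(k^2\log k)}\cdot\poly(N)$. By Lemmas~\ref{lem:rep} and~\ref{lem:chains}, the same bound holds for the whole algorithm.

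\subsection{Correctness}

Suppose that a solution exists and that the empty set is not one. Let $S$ be the unique solution of minimum weight. We have to show that $S$ is an $I$-fragment.

Since $\partial S=0$, the stubs of $S$ can be matched into opposite pairs. Fix such a matching and call its pairs \emph{links}. Let $\Lambda$ be the graph whose nodes are the atoms of $S$ and whose edges are the links. It is simple and has at most $2k$ edges. Every pair has degree two in $\Lambda$, and a claim $(v,j)$ has degree $|j|$.

Let $C$ be a component of $\Lambda-X$, where $X\subseteq S$. The links between $C$ and $X$ are the \emph{exits} of $C$. The stubs of $C$ that lie in its exits sum to $\partial C$, and $X$ supports their multiset.

For $X\subseteq A\subseteq S$, we say that $X$ is \emph{$i$-closed in $A$} if every atom of $A$ that is in $\Gamma_i(X)$ belongs to $X$. For $d\in A$, let $\cl_i^A(d)$ be the least $i$-closed set in $A$ that contains $d$. It arises from $d$ by adding one atom at a time, so it is an $i$-fragment.

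Let $Z_i$ be the least $i$-closed set in $S$, and let $Z=Z_0$. The set $Z$ contains the claims of all terminals. If $Z\subseteq A$, then every set that is $i$-closed in $A$ contains $Z$. Our aim is to prove that $Z_I=S$.

The first lemma is the basic exchange argument.

\begin{lemma}\label{lem:exchange}
Let $Z\subseteq X\subseteq S$, and let $C$ be a component of $\Lambda-X$. There are no chains $P_1,\ldots,P_h$, with $0\le h\le 2k$, such that
\begin{itemize}
\item[i)] all their pairs belong to $C$, and no pair is in two of them,
\item[ii)] $\partial P_1+\cdots+\partial P_h=\partial C$,
\item[iii)] for every $t$ and every set $F$ of at most $7k$ elements, some substitute for $P_t$ avoids $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that such chains exist. For $t=1,\ldots,h$, choose a substitute $P_t'$ for $P_t$ that avoids the elements of $S$ and of $P_1',\ldots,P_{t-1}'$. The substitutes have total length at most $k$, so they have at most $2k+h\le 4k$ atoms together. Thus at most $7k$ elements have to be avoided at each step.

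The fragment $S'=(S\setminus C)\cup P_1'\cup\cdots\cup P_h'$ has boundary $0$ and contains the claims of all terminals. Its length and weight are at most those of $S$. So $S'$ is a solution and $S'=S$. But $S'$ avoids the elements of $C$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $P$ be a chain of length at most $k$ with ends $\beta$, and let $|F|\le q$. If $P$ avoids $F\cap R_0(\beta)$, then some substitute for $P$ avoids $F$.
\end{lemma}

\begin{proof}
The representing family used for $R_0(\beta)$ contains a substitute that avoids $F\cap R_0(\beta)$. All its elements are in $R_0(\beta)$, so it avoids $F$.
\end{proof}

We also use the following fact. If a component $C$ has an even number of exits, then they can be joined in pairs by link-disjoint paths through $C$. If the number is odd and $x\in C$, the same can be done with one path joining an exit to $x$. To see this, take a spanning tree of $C$, attach the exits as pendant edges with distinct leaves, and choose a pairing of minimum total length.

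Call a claim $(v,j)$ a \emph{sink} if $\sgn(j)\in L_v$. Let $(v,j)\in S\setminus Z$ be a claim that is not a sink. Then $v$ is satisfied and not stiff, so $2\sgn(j)\in L_v$. When a path of $\Lambda$ passes through such a claim, we \emph{trim} the claim to the atom $(v,2\sgn(j))$. The two stubs of this atom are the ones used by the path.

\begin{lemma}\label{lem:sinks}
Every sink of $S$ belongs to $Z$.
\end{lemma}

\begin{proof}
Suppose that a component $C$ of $\Lambda-Z$ contains a sink $x$. Join the exits of $C$ by link-disjoint paths, using $x$ if their number is odd. If a path meets a sink, replace it by its subpaths that lead from its exits to the first sink met. Now every exit is on exactly one path, every path ends in another exit or in a sink, and no path passes through a sink.

On each path, take the atoms in $C$, trim the inner claims, and replace a final sink $(v,j)$ by $(v,\sgn(j))$. This gives at most $2k$ chains, whose ends are the stubs of $C$ in its exits. A pair has degree two in $\Lambda$, so it is in at most one of these chains. Hence i) and ii) of Lemma~\ref{lem:exchange} hold.

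Let $\beta$ be the ends of one of the chains. Then $Z$ supports $\beta$. As $Z$ is $0$-closed in $S$, the chain avoids $R_0(\beta)$. Lemma~\ref{lem:avoid} gives iii), a contradiction.
\end{proof}

Let $Z\subseteq X\subseteq S$. An \emph{$X$-path} is a path $x_0,x_1,\ldots,x_r,x_{r+1}$ of $\Lambda$, or a cycle with $x_0=x_{r+1}$, such that $r\geq1$, $x_0,x_{r+1}\in X$ and $x_1,\ldots,x_r\notin X$. By Lemma~\ref{lem:sinks}, trimming turns $x_1,\ldots,x_r$ into a chain with two ends, and $X$ supports these ends.

The $X$-path is \emph{flexible} if, for every set $F$ of at most $q-3kr$ elements, some substitute for its chain avoids $F$. The set $X$ is \emph{flexible} if it contains $Z$ and every $X$-path is flexible. In particular, $S$ is flexible.

\begin{lemma}\label{lem:restrict}
If $A$ is flexible and $X$ is $i$-closed in $A$, then $X$ is flexible.
\end{lemma}

\begin{proof}
We know that $Z\subseteq X$. Consider an $X$-path with $r$ inner atoms. If none of them is in $A$, then it is an $A$-path and we are done. Otherwise, let $P$ be its chain, let $\beta$ be the ends of $P$, and let $|F|\le q-3kr$. Put $F_0=F\cap R_0(\beta)$. Since $X$ supports $\beta$ and is $i$-closed in $A$, the inner atoms that belong to $A$ avoid $F_0$.

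The other inner atoms form maximal runs. Each run is the interior of an $A$-path with at most $r-1$ inner atoms. We replace the runs one after another by substitutes that avoid $F_0$ and the elements of the rest of the current chain. The current chain has at most $3k$ atoms, so at most $q-3k(r-1)$ elements have to be avoided, and the substitutes exist.

A substitute has the same two ends as the run it replaces, so the result is again a chain. It is a substitute for $P$ and avoids $F_0$. Now apply Lemma~\ref{lem:avoid}.
\end{proof}

For $X\subseteq S$, let $\pi(X)$ be the sum of the degrees in $\Lambda$ of the atoms of $X$, taken modulo two. Then $\pi(S)=0$. For a component $C$ of $\Lambda-X$, the value $\pi(C)$ is the parity of the number of its exits.

\begin{lemma}\label{lem:odd}
If $X$ is flexible, then $\pi(C)=1$ for every component $C$ of $\Lambda-X$. Consequently, the number of these components is congruent to $\pi(X)$ modulo two.
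\end{lemma}

\begin{proof}
If $\pi(C)=0$, join the exits of $C$ in pairs by link-disjoint $X$-paths. Their chains satisfy i) and ii) of Lemma~\ref{lem:exchange}. They also satisfy iii), because $r\le 3k$ gives $q-3kr\geq 7k$. This is a contradiction. The second statement follows from $\pi(X)=\pi(S\setminus X)$.
\end{proof}

We come to the main lemma. It finds a component that is not yet determined by the set separating it, but that can be generated from one atom.

\begin{lemma}\label{lem:key}
If $Z_i\neq S$, then there are a set $Y$ with $Z\subseteq Y\subseteq S$ and a component $D$ of $\Lambda-Y$ such that $D$ is contained in an $i$-fragment and some atom of $D$ is not in $\Gamma_i(Y)$.
\end{lemma}

\begin{proof}
Call $(Y,D)$ a \emph{candidate} if $Y$ is flexible, $D$ is a component of $\Lambda-Y$, and some atom of $D$ is not in $\Gamma_i(Y)$. By Lemma~\ref{lem:restrict} with $A=S$, the set $Z_i$ and any component of $\Lambda-Z_i$ form a candidate.

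The \emph{profile} of a candidate is the sequence of the sizes of the components of $\Lambda-Y$ other than $D$, in non-increasing order and padded with zeros. Choose a candidate $(Y,D)$ with a lexicographically largest profile. Let $B_1,\ldots,B_p$ be the other components, with $|B_1|\geq\cdots\geq|B_p|$. We show that $D$ is contained in an $i$-fragment.

Put $W=Y\cup D$. Every $W$-path is a $Y$-path, so $W$ is flexible. For $d,d'\in D$, write $d'\preceq d$ if $d'\in\cl_i^W(d)$. This is a preorder on $D$. Suppose that $\pi(\cl_i^W(d)\cap D)=0$ for all $d\in D$. By induction along the preorder, every equivalence class then has parity $0$. Hence $\pi(D)=0$, contrary to Lemma~\ref{lem:odd}. So there is $d\in D$ such that $X=\cl_i^W(d)$ satisfies
$$\pi(X\cap D)=1.$$
The set $X$ is an $i$-fragment, so we are done if $D\subseteq X$. Assume that $D\not\subseteq X$.

The set $X$ is $i$-closed in $W$, and $X'=X\setminus D=X\cap Y$ is $i$-closed in $Y$. By Lemma~\ref{lem:restrict}, both sets are flexible. Since $\pi(X)\neq\pi(X')$, Lemma~\ref{lem:odd} shows that the numbers of components of $\Lambda-X$ and $\Lambda-X'$ have different parities.

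Let $K$ be the component of $\Lambda-X'$ that contains $D$, and call the components of $K-X$ the \emph{parts}. In passing from $\Lambda-X'$ to $\Lambda-X$, the component $K$ is replaced by the parts and nothing else changes. Hence the number of parts is even. It is not zero, because $D\not\subseteq X$. So there are at least two parts.

Since $K$ is connected, every part contains a neighbor of $X\cap D$. This neighbor lies in $W\setminus X$, so it is not in $\Gamma_i(X)$. It follows that $(X,D')$ is a candidate for every part $D'$. It also follows that no part equals any $B_t$.

As $X\subseteq W$, each $B_t$ is contained in a component $B_t'$ of $\Lambda-X$. There are two cases.
\begin{itemize}
\item Suppose that $B_t'=B_t$ for all $t$. Let $D'$ be any part. The components of $\Lambda-X$ other than $D'$ include $B_1,\ldots,B_p$ and at least one more part.
\item Otherwise, let $t$ be the least index with $B_t'\neq B_t$, and let $D'$ be a part different from $B_t'$. The components of $\Lambda-X$ other than $D'$ include $B_1,\ldots,B_{t-1}$ and $B_t'$, where $|B_t'|>|B_t|$.
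\end{itemize}
In both cases $(X,D')$ has a larger profile than $(Y,D)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:final}
$Z_I=S$.
\end{lemma}

\begin{proof}
Let $\Pi_i$ be the set of all $(Y,x)$ with $Y\subseteq S$, $x\in S$ and $x\in\Gamma_i(Y)$. We have $\Pi_i\subseteq\Pi_{i+1}$ and $|\Pi_i|\le 3k\cdot 2^{3k}=I$. We claim that if $i<I$ and $Z_i\neq S$, then $\Pi_i\neq\Pi_{i+1}$.

Take $Y$ and $D$ from Lemma~\ref{lem:key}. The fragment $D$ is listed in the construction of $R_{i+1}$, and it avoids the at most $3k$ elements of $S\setminus D$. So the representing subfamily of its group contains a fragment $D'$ that avoids these elements, has the same boundary and length as $D$, and satisfies $w(D')\le w(D)$.

The claims of the terminals are in $Y$, so $(S\setminus D)\cup D'$ is a solution of weight at most $w(S)$. It equals $S$, and thus $D'=D$. Hence all elements of $D$ are in $Q_i(\partial D)$. The set $Y$ supports the multiset of the stubs of $D$ in its exits, and these stubs sum to $\partial D$. Therefore every atom of $D$ is in $\Gamma_{i+1}(Y)$. Some atom of $D$ is not in $\Gamma_i(Y)$, which proves the claim.

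If $Z_I\neq S$, then $Z_i\neq S$ for all $i\le I$, and the claim gives $|\Pi_I|\geq I$. Then $\Pi_I$ contains $(\emptyset,x)$ for every $x\in S$, so $Z_I=S$ after all.
\end{proof}

By Lemma~\ref{lem:final}, $S$ is an $I$-fragment, so the algorithm returns it. This completes the proof of Theorem~\ref{thm:fpt}.

\subsection{The case of exactly $k$ edges}

The exchange in Lemma~\ref{lem:exchange} may discard pairs. For some lists this can be avoided.

\begin{lemma}\label{lem:exact}
\textsc{Exact $B$-Factor} is \FPT\ if $0\notin B$, or $B=\{0\}$, or $1\in B$, or $B$ consists of even numbers and contains $2$.
\end{lemma}

\begin{proof}
If $0\notin B$, then a YES-instance has at most $2k$ vertices. The case $B=\{0\}$ is trivial. Assume that $0\in B$ and $k\geq1$.

Let $1\in B$. If a maximal matching has at least $k$ edges, the answer is YES. Otherwise its end-vertices form a vertex cover with fewer than $2k$ vertices. A solution touches at most $k$ vertices outside the cover. So it suffices to keep $k$ of these vertices for each possible neighborhood and to use brute force.

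Let $B$ consist of even numbers, with $2\in B$. We use the editing formulation from Section~\ref{sec:defs}. Add to $R_0(\emptyset)$ the elements of the families from Lemma~\ref{lem:chains} for closed chains of each length $\ell\le k$. Let $S$ be the lightest solution of length exactly $k$, and define $\Lambda$ and $Z$ as before. All degrees in $\Lambda$ are even.

Suppose that $\Lambda-Z$ has a component $C$. The links inside $C$ and the exits of $C$ can be partitioned into $Z$-paths and cycles contained in $C$. Trimming every claim to $(v,-2)$ turns them into at most $2k$ chains. These chains contain each pair of $C$ exactly once, and their boundaries sum to $\partial C$.

The chain of a $Z$-path with ends $\beta$ avoids $R_0(\beta)$. The chain of a cycle is closed and avoids $R_0(\emptyset)$. As in Lemma~\ref{lem:avoid}, each chain can therefore be replaced by one with the same boundary and length, and no greater weight, that avoids any given $q$ elements. The proof of Lemma~\ref{lem:exchange} now produces a different solution of length exactly $k$ and weight at most $w(S)$, a contradiction.

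Thus $Z=S$, and we find $S$ among the $0$-fragments.
\end{proof}

\section{Lower bounds and dichotomies}\label{sec:lower}

In this section we show that the conditions found above cannot be relaxed. We reduce from the following problem.

\begin{center}
\fbox{\begin{minipage}{.95\textwidth}
\textsc{Partitioned Subgraph Isomorphism}\\
\begin{tabular}{r p{.76\textwidth}}
\textit{Instance:} & Graphs $H$ and $G$, and a partition $(V_x)_{x\in V(H)}$ of $V(G)$.\\
\textit{Parameter:} & The size of $H$.\\
\textit{Question:} & Are there vertices $v_x\in V_x$, for $x\in V(H)$, such that $v_xv_y\in E(G)$ for every $xy\in E(H)$?
\end{tabular}
\end{minipage}}
\end{center}

This problem is \Wone-hard when $H$ is restricted to any recursively enumerable class of graphs of unbounded treewidth~\cite{GroheSS01,Grohe07}. For every fixed $r\geq3$, we may therefore assume that $H$ is $r$-regular and that $m=|E(H)|$ is even and larger than any given constant. We also assume that each edge of $G$ joins $V_x$ and $V_y$ for some $xy\in E(H)$, and we call $xy$ its \emph{color}.

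\begin{theorem}\label{thm:dich}
Let $\mathcal{B}$ be a family of non-empty subsets of $\mathbb{N}$. If $\mathcal{B}$ contains both a stiff list and a list without $0$, then \textsc{Small Factor}$(\mathcal{B})$ is \Wone-hard. Otherwise it can be solved in time $2^{O(k^2\log k)}\cdot\poly(n)$.
\end{theorem}

\begin{proof}
If every list contains $0$, the empty set is a solution. If no list is stiff, we apply Theorem~\ref{thm:fpt} with $s=0$.

Now let $B\in\mathcal{B}$ be stiff, with least positive member $r\geq3$. Let $B'\in\mathcal{B}$ have least member $a\geq1$. Take an instance in which $H$ is $r$-regular, $m$ is even and $m\geq a$. We construct a graph as follows.
\begin{itemize}
\item Take the vertices of $G$, without its edges, and give them the list $B$.
\item For each color, create $r-2$ \emph{guards} with the list $B'$. The total number $\tau=(r-2)m$ of guards is even and at least $a$. Join the guards by an arbitrary $(a-1)$-regular graph.
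\item For each $uv\in E(G)$, create a vertex $z_{uv}$ with the list $B$. Join it to $u$, to $v$, and to the $r-2$ guards of the color of $uv$.
\item Set $k=\tau(a-1)/2+rm$.
\end{itemize}

Given a solution $(v_x)$, take all edges between guards and all edges at the vertices $z_{v_xv_y}$ for $xy\in E(H)$. These are $k$ edges. Every guard gets degree $a$, and every other vertex gets degree $0$ or $r$.

Conversely, consider a factor with at most $k$ edges. Each $z_{uv}$ has exactly $r$ neighbors, so the factor contains all or none of its edges. In the first case we say that $uv$ is \emph{chosen}. A guard has only $a-1$ neighbors among the guards, so at least one edge of each color is chosen.

Let $p$ be the number of chosen edges, and let $\mu$ be the number of edges of the factor between guards. Summing the degrees of the guards gives $2\mu+(r-2)p\geq\tau a$. Hence
$$\frac{\tau a}{2}+\frac{(r+2)p}{2}\le\mu+rp\le k=\frac{\tau a}{2}+\frac{(r+2)m}{2}.$$
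So $p\le m$, and exactly one edge of each color is chosen. The degrees of the vertices of $V_x$ therefore sum to $r$. Every positive degree is at least $r$, so the $r$ chosen edges at $V_x$ share one vertex $v_x$. These vertices form a solution.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $B\subseteq\mathbb{N}$. \textsc{Exact $B$-Factor} is \FPT\ if $0\notin B$, or $B=\{0\}$, or $1\in B$, or $B$ consists of even numbers and contains $2$. For every other $B$ it is \Wone-hard.
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{lem:exact}. In the remaining cases, $0\in B$ and $B$ has a least positive member $a\geq2$. If $a\geq3$, let $r=a$. If $a=2$, let $r$ be the least odd member of $B$. In both cases $r\geq3$, $r\in B$, and $r$ is not a sum of two or more positive members of $B$.

Take an instance in which $H$ is $r$-regular and $m\geq a$, and number the colors $1,\ldots,m$. Put
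$$M=(m+1)^{m+1},\qquad t_j=M+(m+1)^j,\qquad s_j=at_j+1.$$
Replace each edge $uv\in E(G)$ of color $j$ by a \emph{wire}. To construct it, take a Hamiltonian $a$-regular graph on $2t_j$ vertices, delete one edge $u'v'$, and add the edges $uu'$ and $vv'$. The wire has $s_j$ edges. Its inner vertices have degree $a$ and induce a connected graph, so a factor contains all or none of its edges. Let $k=s_1+\cdots+s_m$.

A solution $(v_x)$ gives a factor with $k$ edges, formed by the wires of the edges $v_xv_y$ for $xy\in E(H)$.

Conversely, suppose that a factor with exactly $k$ edges contains $n_j$ wires of color $j$. Then $\sum_j n_js_j=\sum_j s_j$. Write $s_j=Q+a(m+1)^j$, where $Q=aM+1>am(m+1)^m$. Any $m+1$ wires have more than $k$ edges, and any $m-1$ wires have fewer than $k$. Hence $\sum_j n_j=m$ and $\sum_j n_j(m+1)^j=\sum_j(m+1)^j$. By the uniqueness of expansions in base $m+1$, every $n_j$ equals $1$.

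The degrees of the vertices of $V_x$ thus sum to $r$. By the choice of $r$, only one of them is positive. The vertices of positive degree in the sets $V_x$ form a solution.
\end{proof}

\section{Conclusion}
We have shown that, for the parameter $k$, long gaps in degree lists matter only when they start at the current degree of a vertex. Without such gaps, edge editing with arbitrary lists and costs is \FPT\ with no bound on the degrees. A single stiff list, together with any non-empty list that excludes $0$, already makes edge deletion with unit costs \Wone-hard.

Our results concern edge operations only. With vertex deletions, the problem is \Wone-hard for $k$ even for lists of size one~\cite{MathiesonS12}, so Theorem~\ref{thm:fpt} does not replace the algorithms for the parameter $k+d$. Also, our lower bounds forbid edge additions. When all deletions and additions are available at unit cost, some stiff lists may become tractable, and we leave that classification open. It would be interesting to extend Theorem~\ref{thm:exact} from one list to families of lists, and to decide whether the running time in Theorem~\ref{thm:fpt} can be reduced to $2^{O(k\log k)}\cdot\poly(N)$ for instances without stiff vertices.

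\end{document}
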